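\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Boundary regularity for the Navier--Stokes equations\\ from the velocity at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

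\begin{document}
\maketitle

\begin{abstract}
We prove two regularity criteria, in terms of the velocity alone, for suitable weak solutions of the three-dimensional Navier--Stokes equations at a flat no-slip boundary. If the scaled $L^{p,q}_{x,t}$ norm is small at all small scales, regularity holds in the whole range $3/p+2/q\le 2$, $1\le p,q\le\infty$. If $3/p+2/q<2$ and $q\ge2$, smallness at one scale is enough. As a consequence, the singular set on the boundary has parabolic box-counting dimension at most one. The estimate behind the one-scale criterion is shown to fail when $q<2$ or $3/p+2/q>2$.
\end{abstract}

\section{Introduction}

This paper concerns suitable weak solutions (Definition \ref{def}) of
\begin{equation}\label{nse}
\pr_tu-\Delta u+(u\cdot\nb)u+\nb\pi=f,\quad \dv u=0\quad\text{for }x_3>0,
\qquad u=0\quad\text{on }\Gamma=\{x_3=0\}.
\end{equation}
For $z=(x,t)\in\R^3\times\R$ with $x_3\ge0$, let
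\[
B^+_{x,r}=\{y:|y-x|<r,\ y_3>0\},\qquad Q^+_{z,r}=B^+_{x,r}\times(t-r^2,t).
\]
We call $z$ \emph{regular} if $u$ is H\"older continuous in some $Q^+_{z,r}$, and \emph{singular} otherwise. With $L^{p,q}=L^q_tL^p_x$, our criteria are stated in terms of the scale-invariant quantity
\[
G_{p,q}(z,r)=r^{1-\frac3p-\frac2q}\norm{u}_{L^{p,q}(Q^+_{z,r})}.
\]

Local regularity criteria are of two kinds. Those of the first kind require smallness at all small scales. The model is the condition of Caffarelli, Kohn and Nirenberg \cite{CKN}, which Seregin \cite{S02} carried to points of $\Gamma$:
\begin{equation}\label{ser}
\limsup_{r\to0}\frac1r\int_{Q^+_{z,r}}|\nb u|^2<\eps_* .
\end{equation}
Gustafson, Kang and Tsai \cite{GKT06} showed that $z\in\Gamma$ is also regular if $\limsup_{r\to0}G_{p,q}(z,r)$ is small, where
\begin{equation}\label{gkt}
1\le 3/p+2/q\le2,\qquad 2<q\le\infty,\qquad (p,q)\ne(3/2,\infty).
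\end{equation}
They later removed the last two restrictions at interior points \cite{GKT07}. At the boundary these restrictions come from the estimates for the pressure.

Criteria of the second kind require smallness at one scale only. In the interior they are known for $3/p+2/q<2$ when the pressure is small too \cite{GP,HWZ}. The pressure was removed by Wolf \cite{Wolf} for $p=q=3$, by Wang, Wu and Zhou \cite{WWZ} for $p=q>5/2$, by Kwon \cite{Kwon} for $p,q>2$, and by Li, Wang and Zhou \cite{LWZ} for $q\ge2$. At a flat boundary the closest result is that of Dong and Wang \cite{DW}. It covers $3/p+2/q<2$ with $2<q<\infty$ and $p<\infty$, and it assumes that the pressure is small in a space $L^{1,\tilde q}$, $\tilde q>1$. The interior proofs without pressure rest on Caccioppoli inequalities that bound $\nb u$ in terms of $u$, and Chang and Kang \cite{CK} showed that these are false near $\Gamma$. Answering a question of Albritton, Barker and Prange \cite{ABP}, S.~Li \cite{Li} recently gave a criterion without pressure in smooth bounded domains. It applies to solutions that are smooth before the final time and have small $L^{4,4}$ norm over the whole domain.

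Our main result improves the boundary criteria of both kinds. The force belongs to the parabolic Morrey space $M_{2,\gamma}$, $0<\gamma\le2$, recalled in Section 2.

\begin{thm}[Regularity criteria]\label{TH1}
Let $(u,\pi)$ be a suitable weak solution of \eqref{nse} in $Q^+_{z,R}$ with $f\in M_{2,\gamma}$, and let $1\le p,q\le\infty$.
\begin{enumerate}
\item[(i)] Let $z\in\Gamma$ and $3/p+2/q\le2$. There is $\eps_0>0$, depending only on $\gamma$, such that $z$ is regular if
\[
\limsup_{r\to0}G_{p,q}(z,r)\le\eps_0 .
\]
\item[(ii)] Let $z$ be a boundary or an interior point, and let $3/p+2/q<2$, $q\ge2$. There are $\eps_1,N>0$, depending only on $p,q,\gamma$, with the following property. If
\[
\Lambda:=G_{p,q}(z,r)+r^{1/2}\norm{f}_{L^2(Q^+_{z,r})}\le\eps_1
\]
for one $r\le R$, then every point $z'$ of the closure of $Q^+_{z,r/2}$ is regular, and
\begin{equation}\label{est}
G_{4,2}(z',\rho)\le N\Lambda\qquad\text{for all }0<\rho\le r/32 .
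\end{equation}
\end{enumerate}
\end{thm}

\noindent\textbf{Comments on Theorem \ref{TH1}.}
\begin{enumerate}
\item Part (i) adds to \eqref{gkt} the corner $(3/2,\infty)$ and all exponents with $1\le q\le2$, including $(3,2)$ and $(\infty,1)$. The boundary range is now the same as the interior range of \cite{GKT07}.

\item Part (ii) replaces the upper limit in \cite{GKT06} by a single radius, in all of \eqref{gkt} except the line $3/p+2/q=2$. It removes the pressure hypothesis from \cite{DW}, and it reaches at $\Gamma$ the interior range of \cite{LWZ}. For example, a small $L^p(Q^+_{z,r})$ norm suffices for any $p>5/2$.

\item Since $q=2$ is allowed, one radius also suffices in \eqref{ser}; see Corollary \ref{cor}. The corresponding statement at interior points is false (Remark \ref{boost}).

\item The range in (ii) is optimal for \eqref{est}, apart from the line $3/p+2/q=2$. Proposition \ref{sharp} shows that \eqref{est} fails if $q<2$ or $3/p+2/q>2$, already for $f=0$ in an interior cylinder. The examples are bounded, so they rule out the estimate and not regularity itself.

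\item We do not know whether one scale suffices for regularity when $3/p+2/q=2$ or $q<2$. We also do not treat curved boundaries, which \cite{Li} allows.
\end{enumerate}

For (i) we use an energy built from the localized vorticity, in the spirit of \cite{CLM,Kwon}. The pressure drops out of its evolution, and only the stress on $\Gamma$ remains. We control this stress by a boundary layer corrector, an idea that Kato \cite{Kato} introduced for the inviscid limit. Our corrector is a fixed solenoidal extension, compressed in the normal direction by a factor that depends on the energy.

For (ii) we subtract from $u$ a Stokes flow $w$ that depends linearly on $u$ and carries the uncontrolled part of the pressure. It plays the role of the harmonic part in \cite{Wolf,Kwon}. The gradient of $w$ cannot be bounded in terms of $u$, but $w$, its tangential derivatives and $x_3\pr_3w$ can, and this is enough to estimate the energy of $u-w$. The resulting inequality is sublinear, so it can be iterated over nested cylinders as in \cite{GP,HWZ,DW}.

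Seregin \cite{S02} deduced from \eqref{ser} that the singular points on $\Gamma$ form a set of zero one-dimensional parabolic Hausdorff measure. For the box-counting dimension of this set, studied by Choe and Yang \cite{CY}, the best bound we know of is $10/9$, due to Wang and Yang \cite{WY}. Theorem \ref{TH1} brings it down to the Hausdorff bound.

\begin{thm}[Partial regularity]\label{TH2}
Let $(u,\pi)$ be a suitable weak solution in $Q^+_{0,1}$ with $f\in M_{2,\gamma}$, and let $\mathcal S$ be the set of singular points on $\Gamma$ in the closure of $Q^+_{0,1/2}$. Let $n(r)$ be the least number of balls of radius $r$, in the metric $\max\{|x-y|,|t-s|^{1/2}\}$, that cover $\mathcal S$. Then $r\,n(r)\to0$ as $r\to0$. In particular, the upper parabolic box-counting dimension of $\mathcal S$ is at most $1$.
\end{thm}

Section 2 fixes the notation and contains the linear estimates. Theorem \ref{TH1} is proved in Section 3 and Theorem \ref{TH2} in Section 4. The Appendix treats interior cylinders and gives the counterexamples.

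\section{Preliminaries}

We write $x=(x',x_3)$ and $\nb'=(\pr_1,\pr_2)$, and we omit the centre of a ball or cylinder when it is the origin. Full balls and cylinders are denoted by $B_r$ and $Q_r$. The letter $N$ stands for constants that depend at most on the exponents involved. The space $W^{2,1}_{m,s}$ consists of the functions with $u,\nb u,\nb^2u,\pr_tu\in L^{m,s}$. We say that $f\in M_{2,\gamma}$ if $f$, extended by zero, satisfies $\sup_{z,r}r^{-\gamma-1/2}\norm{f}_{L^2(Q^+_{z,r})}<\infty$. Set
\begin{gather*}
A(r)=\esssup_{-r^2<t<0}\frac1r\int_{B_r^+}|u|^2,\qquad E(r)=\frac1r\int_{Q_r^+}|\nb u|^2,\\
D(r)=\frac1r\Big(\norm{\pr_tu}_{L^{9/8,3/2}(Q_r^+)}+\norm{\nb\pi}_{L^{9/8,3/2}(Q_r^+)}\Big).
\end{gather*}
These quantities and $r^{1/2}\norm f_{L^2(Q_r^+)}$ are invariant under the Navier--Stokes scaling. For a cylinder $Q$ we put $\norm a_{\cE(Q)}=\norm a_{L^{2,\infty}(Q)}+\norm{\nb a}_{L^2(Q)}$.

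\begin{defi}\label{def}
A pair $(u,\pi)$ is a \emph{suitable weak solution} in $Q=Q^+_{z,R}$ if the following hold.
\begin{enumerate}
\item[(a)] $\norm u_{\cE(Q)}<\infty$, $\pi\in L^{3/2}(Q)$, $u\in W^{2,1}_{9/8,3/2}(Q)$ and $\nb\pi\in L^{9/8,3/2}(Q)$.
\item[(b)] The equations and the boundary condition in \eqref{nse} hold.
\item[(c)] For almost every $t$ and every smooth $\varphi\ge0$ that vanishes near the bottom and the spherical side of $Q$,
\begin{multline}\label{lei}
\int|u(t)|^2\varphi(t)+2\int^t\!\!\!\int|\nb u|^2\varphi\\
\le\int^t\!\!\!\int\Big(|u|^2(\pr_t\varphi+\Delta\varphi)+(|u|^2+2\pi)u\cdot\nb\varphi+2f\cdot u\,\varphi\Big).
\end{multline}
\end{enumerate}
\end{defi}

This is the class of \cite{S02}, and it is the case $(\kappa,\lambda)=(9/8,3/2)$ of the definition in \cite{GKT06}. In smaller cylinders, the last two conditions in (a) follow from the other assumptions \cite[Theorem 2.5]{SS}.

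We use the following known results. In them $1<m,s<\infty$.

\begin{enumerate}
\item[(F1)] (\cite{S02}) There is $\eps_*=\eps_*(\gamma)>0$ such that \eqref{ser} implies that $z\in\Gamma$ is regular.

\item[(F2)] (\cite{FS,GS}) Let $\PP$ be the Helmholtz projection and $\mathbf A$ the Stokes operator in $L^m(\R^3_+)$. Then $\norm{\nb^je^{-t\mathbf A}\PP h}_{L^m}\le Nt^{-j/2}\norm h_{L^m}$ for $j=0,1,2$. If $h\in L^{m,s}(\R^3_+\times(-1,0))$, then
\[
v(t)=\int_{-1}^te^{-(t-t')\mathbf A}\PP h(t')\,dt'
\]
solves the Stokes system with force $h$ and a pressure $\pi_v$, and $\norm v_{W^{2,1}_{m,s}}+\norm{\nb\pi_v}_{L^{m,s}}\le N\norm h_{L^{m,s}}$.

\item[(F3)] (\cite[Theorems 2.3 and 2.4]{SS}) Let $w\in W^{2,1}_{m,s}(Q_1^+)$ vanish on $\Gamma$ and solve the homogeneous Stokes system with $\pi_w,\nb\pi_w\in L^{m,s}(Q_1^+)$. Then $w$ is H\"older continuous in $Q^+_{1/2}$, and for $m\le l<\infty$,
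\[
\norm w_{W^{2,1}_{l,s}(Q^+_{1/2})}+\norm{\nb\pi_w}_{L^{l,s}(Q^+_{1/2})}\le N\big(\norm{\nb w}_{L^{m,s}(Q_1^+)}+\norm{\pi_w}_{L^{m,s}(Q_1^+)}\big).
\]
The same holds in full cylinders, with $\norm w_{L^{m,s}}$ added on the right.

\item[(F4)] (\cite{GHH}) On a bounded Lipschitz domain $\Omega$ there is a linear operator $\cB$, bounded from $L^m$ to $W^{1,m}_0$ and from $W^{1,m}_0$ to $W^{2,m}_0$ for every $m$, such that $\dv\cB\varphi=\varphi$ whenever $\int_\Omega\varphi=0$.
\end{enumerate}

Let $\Sigma$ be the segment from $(1/2,0)$ to $(1/6,1/2)$. If $a$ vanishes on $\Gamma$, the inequalities of Hardy and Sobolev give
\begin{equation}\label{hs}
\norm{a/x_3}_{L^2(B_r^+)}\le2\norm{\pr_3a}_{L^2(B_r^+)},\qquad
\norm a_{L^{l,s}(Q_1^+)}\le N\norm a_{\cE(Q_1^+)}\quad\text{for }(\tfrac1l,\tfrac1s)\in\Sigma .
\end{equation}
We call $(y_1,y_2)$ \emph{admissible} if $y_1>1/6$, $y_2>0$ and $3y_1+2y_2>3/2$. An admissible point exceeds some point of $\Sigma$ strictly in both coordinates.

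\begin{lem}\label{interp}
Let $P=(1/p,1/q)$ and $0\le\tau<1$, and suppose that $(X-\tau P)/(1-\tau)$ is admissible, where $X=(X_1,X_2)$. Then there are $\vartheta\in(\tau,1)$ and $l,s \in[1,\infty]$ with $1/l<X_1$ and $1/s<X_2$ such that
\[
\norm a_{L^{l,s}(Q_1^+)}\le N\norm a_{L^{p,q}(Q_1^+)}^{\vartheta}\norm a_{\cE(Q_1^+)}^{1-\vartheta}.
\]
\end{lem}

\begin{proof}
Choose $e\in\Sigma$ with $\tau P+(1-\tau)e<X$ in both coordinates. Put $(1/l,1/s)=\vartheta P+(1-\vartheta)e$ with $\vartheta$ slightly larger than $\tau$, and use H\"older's inequality and \eqref{hs}.
\end{proof}

For a vector field $b$ on $Q_r^+$, $r\le1$, define the function of time
\[
[b](t)=\sup_{x\in B_r^+}\Big(|b|+|\nb'b|+x_3|\pr_3b|+\frac{|b_3|}{x_3}\Big).
\]
A \emph{splitting} of $u$ in $Q_r^+$ is a decomposition $u=a+b$ in which $a$ vanishes on $\Gamma$, $\norm a_{\cE(Q_r^+)}<\infty$, and $V=[b]\in L^2(-r^2,0)$. Since $|(u\cdot\nb)b|\le V(|u|+|u_3|/x_3)$, every splitting satisfies
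\begin{equation}\label{conv}
|(u\cdot\nb)b|\le2V\Big(\frac{|a|}{x_3}+V\Big),\qquad
|(u\cdot\nb)u|\le2(|a|+V)\Big(|\nb a|+\frac{|a|}{x_3}+V\Big).
\end{equation}

We now construct the Stokes part of a solution. Fix a smooth function $\phi=\phi_1(x)\phi_2(t)$, where $\phi_1\in C_0^\infty(B_{3/4})$ equals $1$ near $\overline{B_{1/2}}$, $\phi_2=1$ for $t\ge-1/4$, and $\phi_2=0$ for $t\le-1/2$. Let $\cB$ be the operator of (F4) on $\Omega=B^+_{3/4}\setminus\overline{B_{1/2}}$, and let $\cB^*$ be its adjoint. For a vector field $h$ on $Q_1^+$ put
\[
\tilde h=\phi h-(\cB^*h)\nb\phi,
\]
extended by zero. Then $\tilde h=h$ in $Q^+_{1/2}$, and $\norm{\tilde h(t)}_{L^m}\le N\norm{h(t)}_{L^m(B_1^+)}$ for $1<m<\infty$.

\begin{lem}\label{dec}
Let $1<m,s<\infty$. Suppose that $u\in W^{2,1}_{9/8,3/2}(Q_1^+)\cap L^{m,s}(Q_1^+)$ vanishes on $\Gamma$, that $\pi,\nb\pi\in L^{9/8,3/2}(Q_1^+)$, and that
\[
\pr_tu-\Delta u+\nb\pi=h,\qquad\dv u=0\qquad\text{in }Q_1^+ .
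\]
Let $(v,\pi_v)$ be the solution from \textup{(F2)} with force $\tilde h$. Then $w=u-v$ solves the homogeneous Stokes system in $Q^+_{1/2}$, and, with $[w]$ taken over $B^+_{1/8}$,
\begin{equation}\label{decest}
\norm{[w]}_{L^s(-1/64,0)}\le N\norm u_{L^{m,s}(Q_1^+)},\qquad
\norm v_{L^{3/2,\infty}}\le N\norm h_{L^{3/2,1}(Q_1^+)} .
\end{equation}
\end{lem}

\begin{proof}
Only the first inequality needs proof. Put $K=\norm u_{L^{m,s}(Q_1^+)}$ and $\pi_w=\pi-\pi_v$.

\emph{Step 1: tangential derivatives.} We claim that
\begin{equation}\label{tang}
\norm{\nb'^jw}_{L^{2,s}(Q^+_{3/8})}\le N_jK\qquad\text{for all }j\ge0 .
\end{equation}
Let $g\in C_0^\infty(Q^+_{3/8})$ be a vector field and $\pr^\alpha$ a tangential derivative. Let $(\Phi,\Pi)$ solve
\[
-\pr_t\Phi-\Delta\Phi+\nb\Pi=\pr^\alpha g,\qquad\dv\Phi=0,\qquad\Phi|_\Gamma=0
\]
in $\R^3_+\times(-1,\infty)$, with $\Phi=0$ for $t\ge0$. Then $\Phi=\pr^\alpha\Phi_0$, where $(\Phi_0,\Pi_0)$ is the solution with force $g$. By (F2), $\norm{\Phi_0}_{W^{2,1}_{2,s'}}+\norm{\nb\Pi_0}_{L^{2,s'}}\le N\norm g_{L^{2,s'}}$.

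The set $O=Q^+_{3/4}\setminus Q^+_{1/2}$ has positive distance from $Q^+_{3/8}$. Near $O$ we apply (F3), with time reversed, to $\Phi_0$ and then to its successive tangential derivatives. The left side of (F3) for one derivative controls the right side for the next. A last application raises the space exponent, and we obtain
\begin{equation}\label{adj}
\norm{\Phi}_{W^{2,1}_{m',s'}(O)}+\norm{\nb\Pi}_{L^{m',s'}(O)}\le N_\alpha\norm g_{L^{2,s'}} .
\end{equation}

The function $\nb\phi\cdot\Phi$ has mean zero on $\Omega$ and vanishes on $\pr\Omega$. Hence $\tilde\Phi=\phi\Phi-\cB(\nb\phi\cdot\Phi)$ is solenoidal. It vanishes on $\Gamma$, outside $B_{3/4}$, and at $t=-1$ and $t=0$. Writing $\langle\cdot,\cdot\rangle$ for the space-time integral, we have
\[
\langle v,\pr^\alpha g\rangle=\langle\tilde h,\Phi\rangle=\langle h,\tilde\Phi\rangle=\langle u,-\pr_t\tilde\Phi-\Delta\tilde\Phi\rangle .
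\]
Normalize $\Pi$ to have mean zero on $\Omega$. Then $-\pr_t\tilde\Phi-\Delta\tilde\Phi=\pr^\alpha g-\nb(\phi\Pi)+J$, where
\[
J=\Pi\nb\phi-(\pr_t\phi+\Delta\phi)\Phi-2(\nb\phi\cdot\nb)\Phi+(\pr_t+\Delta)\cB(\nb\phi\cdot\Phi).
\]
Therefore $\langle w,\pr^\alpha g\rangle=-\langle u,J\rangle$. The field $J$ is supported in $\overline O$, and $\norm J_{L^{m',s'}}\le N_\alpha\norm g_{L^{2,s'}}$ by \eqref{adj} and (F4). This proves \eqref{tang}.

\emph{Step 2: the normal direction.} Let $\cC=\{|x'|<1/4,\ 0<x_3<1/4\}\subset B^+_{3/8}$ and
\[
U_0(t)=K+\sum_{j\le12}\norm{\nb'^jw(t)}_{L^2(\cC)}\qquad(-1/8<t<0).
\]
Then $\norm{U_0}_{L^s}\le NK$, and we can choose $t_0\in(-1/8,-1/16)$ with $U_0(t_0)\le NK$. The function $H(t)=\int_{t_0}^t\pi_w$ is harmonic in $x$, and
\[
\nb H(t)=w(t_0)-w(t)+\Delta\int_{t_0}^tw .
\]
So $\nb H(t)$ and its tangential derivatives of order at most $10$ are bounded by $NU_0(t)$ in $L^2_{x'}H^{-2}_{x_3}(\cC)$. On an interval, $\norm\varphi_{H^{j+2}}\le N(\norm{\varphi''}_{H^j}+\norm\varphi_{H^j})$ for $j=-2,0,2$. Since $\pr_3^2\nb H=-\Delta'\nb H$, we may three times exchange two tangential derivatives for two normal ones. This gives
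\begin{equation}\label{H}
\norm{\nb H(t)}_{C^1(\overline\cC)}\le N\norm{\nb H(t)}_{H^3(\cC)}\le NU_0(t).
\end{equation}

The field $y=w+\nb H$ solves the heat equation in $\cC\times(-1/16,0)$ and equals $\nb H$ on $\Gamma$. Let $\chi(x',t)$ be a cutoff supported in $\{|x'|<1/4,\ t>-1/16\}$ and equal to $1$ on $\{|x'|\le1/5,\ t\ge-1/20\}$. Let $y_1$ be the caloric Poisson integral in $\R^3_+$ of $\chi\nb H|_\Gamma$. Its kernel $\mathsf P$, which is $-2\pr_3$ of the heat kernel, satisfies
\[
\int_{\R^2}\big(|\mathsf P|+x_3|\pr_3\mathsf P|\big)\,dx'\le Nx_3t^{-3/2}e^{-x_3^2/(8t)}\le Nx_3^{-2}(1+t/x_3^2)^{-3/2}.
\]
By \eqref{H}, $|y_1|+|\nb'y_1|+x_3|\pr_3y_1|\le N\mathcal MU_0(t)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in time and $U_0$ is extended by zero. The difference $y-y_1$ is caloric, vanishes on $\Gamma$ where $\chi=1$, and has $L^1$ norm at most $NK$. By odd reflection, $|y-y_1|+|\nb(y-y_1)|\le NK$ in $Q^+_{1/8}$. Finally, $\dv w=0$ gives $|w_3|\le2x_3\sup|\nb'w|$. Hence $[w]\le N(U_0+\mathcal MU_0)$, and the maximal theorem completes the proof.
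\end{proof}

The next lemma separates from $\pi_v$ the part created by the stress on $\Gamma$, which is called the Stokes pressure in \cite{LLP}. That part gains integrability in time.

\begin{lem}\label{pres}
Let $(u,\pi)$ be a suitable weak solution in $Q_1^+$, and define $v$ as in Lemma \ref{dec} with $h=f-(u\cdot\nb)u$. Up to a function of time,
\[
\pi_v=\cR(u\otimes u)+\pi_f+\pi_S .
\]
Here $\cR$ acts linearly at each time and is bounded on $L^l(B_1^+)$, uniformly in time, for each $1<l<\infty$. Moreover $\norm{\pi_f}_{L^2(Q_1^+)}\le N\norm f_{L^2(Q_1^+)}$, and
\begin{equation}\label{pS}
\norm{\pi_S}_{L^{3\kappa/2,\mu}(Q_1^+)}\le N\norm h_{L^{\kappa,\lambda}(Q_1^+)}\qquad\text{if}\quad\frac1\mu>\frac1\lambda-\frac12+\frac1{2\kappa},
\end{equation}
where $1<\kappa<\infty$ and $1\le\lambda,\mu\le\infty$.
\end{lem}

\begin{proof}
We have $\nb\pi_v=(I-\PP)\tilde h+(I-\PP)\Delta v$. With $F=u\otimes u$,
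\[
\tilde h=-\dv(\phi F)+F_0+\tilde f,\qquad F_0=F\nb\phi+(\cB^*\dv F)\nb\phi .
\]
By (F4) and duality, $F\mapsto F_0$ is bounded on $L^l$. Extend $\tilde h$ to $\R^3$ with even tangential components and odd normal component. Then $(I-\PP)\tilde h=\nb\Delta^{-1}\dv\tilde h$, and the extension commutes with the divergence of $\phi F$ because $F=0$ on $\Gamma$. The Calder\'on--Zygmund theorem and the local boundedness of the Riesz potential give the terms $\cR F$ and $\pi_f$.

Define $\pi_S$ by $\nb\pi_S=(I-\PP)\Delta v$, and let $\sigma=\pr_3v'|_\Gamma$. Since $\dv v=0$ and $\nb v_3=0$ on $\Gamma$, two integrations by parts give
\[
\int_{\R^3_+}\nb\pi_S\cdot\nb\varphi=-\int_\Gamma\sigma\cdot\nb'\varphi\qquad\text{for }\varphi\in C_0^\infty(\R^3).
\]
So we may take $\pi_S=2(-\Delta)^{-1}\dv'(\sigma\,\delta_\Gamma)$. The dual of the trace inequality $\dot W^{1,(3\kappa/2)'}(\R^3)\to L^{\kappa'}(\Gamma)$ gives $\norm{\pi_S}_{L^{3\kappa/2}}\le N\norm\sigma_{L^\kappa(\Gamma)}$. By (F2) and the inequality $\norm\varphi_{L^\kappa(\Gamma)}\le N\norm\varphi_{L^\kappa}^{1-1/\kappa}\norm{\nb\varphi}_{L^\kappa}^{1/\kappa}$,
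\[
\norm{\sigma(t)}_{L^\kappa(\Gamma)}\le N\int_{-1}^t(t-t')^{-\frac12-\frac1{2\kappa}}\norm{h(t')}_{L^\kappa(B_1^+)}\,dt' .
\]
Young's convolution inequality now yields \eqref{pS}.
\end{proof}

\section{Local boundary regularity}

We begin with the estimate behind part (i) of Theorem \ref{TH1}.

\begin{lem}\label{kato}
Let $1\le p,q\le\infty$ and $3/p+2/q=2$. Let $(u,\pi)$ be a suitable weak solution in $Q_1^+$ with
\[
\norm u_{L^{p,q}(Q_1^+)}+\norm f_{L^2(Q_1^+)}\le\eps\le1,
\]
and put $\Psi=1+A(1)+E(1)+D(1)$. Then, with an absolute constant $N$,
\[
E(1/2)\le N\eps^{1/4}\Psi,\qquad A(\theta)\le N(\theta^2+\theta^{-1}\eps^{1/4})\Psi\quad\text{for }0<\theta\le1/4 .
\]
\end{lem}

\begin{proof}
The point $(1/(2p'),1/(2q'))$ lies on $\Sigma$. Hence H\"older's inequality and \eqref{hs} give
\begin{equation}\label{23}
\int_{Q_1^+}|u|^2\le N\eps\Psi^{1/2},\qquad\int_{Q_1^+}|u|^3\le N\eps\Psi .
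\end{equation}

\emph{Step 1: a modified energy.} Extend $u$ to $B_1$ with $u'$ even and $u_3$ odd in $x_3$. Fix a radial $\chi\in C_0^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and let $\psi=(-\Delta)^{-1}(\chi\curl u)$. Using $\chi\curl u=\curl(\chi u)-\nb\chi\times u$, we find
\begin{equation}\label{bs}
\curl\psi=\chi u+\nb(-\Delta)^{-1}(u\cdot\nb\chi)-\curl(-\Delta)^{-1}(\nb\chi\times u).
\end{equation}
It follows that $\curl(\chi\psi)=\chi^2u+k$, where $k$ is supported in $B_{3/4}$. The linear map $u\mapsto k$ is bounded from $L^l(B_1)$ to $W^{1,l}$ for $1<l<\infty$, and from $H^1(B_1)$ to $H^2$. It is symmetric on solenoidal fields, and
\[
\int_{B_1^+}u\cdot(\chi^2u+k)=\frac12\norm{\nb\psi}^2_{L^2(\R^3)},\qquad\dv k=-u\cdot\nb\chi^2 .
\]
The field $k$ has the same parity as $u$, so $k=(g,0)$ on $\Gamma$. By the trace theorem, at almost every time,
\begin{equation}\label{g}
\norm g_{H^{1/2}(\Gamma)}\le N\norm u_{L^2(B_1^+)},\qquad\norm{\pr_tg}_{L^1(\Gamma)}\le N\norm{\pr_tu}_{L^{9/8}(B_1^+)} .
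\end{equation}

\emph{Step 2: the corrector.} Let $\varrho_h(x')=h^{-2}\varrho(x'/h)$ be a standard mollifier on $\R^2$. Let $\eta(x_3)$ be smooth, equal to $1$ near $0$, and equal to $0$ for $x_3\ge1/8$. Put
\[
\Theta=x_3\,\eta(x_3)\,(\varrho_{x_3}*g)(x'),\qquad Z^0=(\pr_3\Theta,\,-\dv'\Theta).
\]
Then $Z^0$ is solenoidal, equals $(g,0)$ on $\Gamma$, and vanishes near $\pr B_1$. Each component of $Z^0$ is a sum of terms $c(x_3)\,\varphi_{x_3}*g$, with $c$ and $\varphi$ smooth and compactly supported. Each entry of $\nb Z^0$ is a sum of such terms and of terms $x_3^{-1}c(x_3)\,\varphi_{x_3}*g$ with $\int\varphi=0$. Plancherel's theorem and Young's inequality give
\[
\norm{Z^0}_{H^1}\le N\norm g_{H^{1/2}},\qquad
\norm{x_3^2\nb Z^0}_{L^\infty}\le N\norm g_{L^2},\qquad
\norm{x_3^{2/3}\pr_tZ^0}_{L^2}\le N\norm{\pr_tg}_{L^1}.
\]
For a constant $0<\delta\le1$, define
\[
Z(x,t)=(Z^0_1,\,Z^0_2,\,\delta Z^0_3)(x',x_3/\delta,t).
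\]
This field is again solenoidal and equals $(g,0)$ on $\Gamma$. By \eqref{g}, with all norms over $B_1^+$,
\begin{equation}\label{Z}
\begin{gathered}
\delta^{-1/2}\norm Z_{L^2}+\delta^{1/2}\norm{\nb Z}_{L^2}+\delta^{-1}\norm{x_3^2\nb Z}_{L^\infty}\le N\norm u_{L^2},\\
\norm{x_3^{2/3}\pr_tZ}_{L^2}\le N\delta^{7/6}\norm{\pr_tu}_{L^{9/8}} .
\end{gathered}
\end{equation}

\emph{Step 3: the energy inequality.} At almost every time $k-Z\in H^2\cap H^1_0(B_1^+)$. Since $u\in L^3(Q_1^+)$, both $k$ and $Z$ lie in $L^{9,3}(Q_1^+)$, the dual of $L^{9/8,3/2}$. We may therefore multiply \eqref{nse} by $k-Z$ and integrate. The pressure contributes $\int\pi\,u\cdot\nb\chi^2$ on the left side. By symmetry and mollification in time, $\int\pr_tu\cdot k=\frac12\frac d{dt}\int u\cdot k$. Now add one half of the local energy inequality with weight $\chi^2$. The pressure terms cancel, and for almost all $t_0<t$,
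\begin{multline*}
\frac14\norm{\nb\psi(t)}_{L^2}^2+\int_{t_0}^t\!\!\int\chi^2|\nb u|^2\le\frac14\norm{\nb\psi(t_0)}_{L^2}^2+|I|\\
+N\int_{Q_1^+}\Big(|u|^2+|u|^3+|f|^2+|k|^2+|Z|^2+(|\nb u|+|u|^2)|\nb k|\Big),
\end{multline*}
where
\[
I=\Big[\int u\cdot Z\Big]_{t_0}^t+\int_{t_0}^t\!\!\int\big(-u\cdot\pr_tZ+\nb u:\nb Z-u\otimes u:\nb Z\big).
\]
Choose $t_0\in(-1,-1/2)$ with $\norm{u(t_0)}^2_{L^2}\le N\int_{Q_1^+}|u|^2$. By \eqref{23}, the terms on the right other than $|I|$ are at most $N\eps^{1/2}\Psi$.

Hardy's inequality gives $\norm{u/x_3}_{L^2(Q_1^+)}\le N\Psi^{1/2}$. Interpolating with $L^{2,\infty}$, we also have $\norm{x_3^{-2/3}u}_{L^{2,3}(Q_1^+)}\le N\Psi^{1/2}$. Estimating the four terms of $I$ in order by \eqref{Z} and \eqref{23}, we get
\[
|I|\le N\big(\delta^{1/2}\Psi+\delta^{7/6}\Psi^{3/2}+\delta^{-1/2}\eps^{1/2}\Psi^{3/4}+\delta\Psi^{3/2}\big).
\]
With $\delta=(\eps/\Psi)^{1/2}$ this is at most $N\eps^{1/4}\Psi$. Thus
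\[
\esssup_{-1/2<t<0}\norm{\nb\psi(t)}^2_{L^2}+E(1/2)\le N\eps^{1/4}\Psi .
\]
By \eqref{bs}, $|u-\curl\psi|\le N\norm{u(t)}_{L^2(B_1^+)}$ in $B_{1/4}$, and the bound for $A(\theta)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}(i)]
Let $z=0$. By H\"older's inequality we may lower $p$ and assume that $3/p+2/q=2$. Given $\eps\in(0,1]$, we can choose $\eps_0$ so small that the hypothesis of Lemma \ref{kato} holds after rescaling $Q_r^+$ to $Q_1^+$, for all $r$ below some $r_0>0$. Consider one such rescaled solution, and let $h=f-(u\cdot\nb)u$. By the inequalities of H\"older and Sobolev and by Lemma \ref{kato},
\[
X:=\norm h_{L^{9/8,3/2}(Q^+_{1/2})}\le N\big(\eps+E(1/2)^{2/3}A(1)^{1/3}\big)\le N\eps^{1/6}\Psi .
\]
We decompose the solution as in \cite{S02,GKT06}. Let $v$ be the solution from (F2) whose force is $h$ restricted to $Q^+_{1/2}$, and let $w=u-v$. Apply (F3) to $w$ in $Q^+_{1/2}$ with $m=9/8$, $s=3/2$ and $l=9/2$, normalizing $\pi_w$ to have mean zero. Then $\pr_tw$ and $\nb\pi_w$ are bounded by $N\Psi$ in $L^{9/2,3/2}(Q^+_{1/4})$. H\"older's inequality gives
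\[
D(\theta)\le N\theta^{-1}X+N\theta\Psi\qquad(0<\theta\le1/4).
\]
Write $\Psi(r)=1+A(r)+E(r)+D(r)$. Combining the last bound with Lemma \ref{kato} and scaling back, we obtain
\[
\Psi(\theta r)\le1+N\big(\theta+\theta^{-1}\eps^{1/6}\big)\Psi(r)\qquad(r\le r_0).
\]
Fix $\theta$, and then $\eps$, so that the coefficient of $\Psi(r)$ is at most $1/2$. Iteration gives $\limsup_{r\to0}\Psi(r)\le2$. By Lemma \ref{kato} again, $\limsup_{r\to0}E(r)\le N\eps^{1/4}$. For small $\eps$, (F1) shows that the origin is regular.
\end{proof}

We turn to part (ii). By H\"older's inequality we may assume from now on that
\begin{equation}\label{range}
3/2<p<\infty,\qquad2\le q<\infty,\qquad3/p+2/q<2 .
\end{equation}
Lemmas \ref{step}--\ref{prop} are stated for cylinders centred on $\Gamma$. They also hold for full cylinders that do not meet $\Gamma$, as explained in the Appendix.

\begin{lem}\label{step}
Assume \eqref{range}. There are $\beta\in(0,1/2]$ and $N$ with the following property. Let $(u,\pi)$ be a suitable weak solution in $Q_1^+$, and let $u=a+b$ be a splitting in $Q_1^+$ with
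\[
\norm u_{L^{p,q}}+\norm f_{L^2}+\norm{[b]}_{L^q}\le G,\qquad\norm a_\cE\le M,\qquad0<G\le M .
\]
Then the decomposition $u=v+w$ of Lemma \ref{dec}, with $h=f-(u\cdot\nb)u$, is a splitting in $Q^+_{1/16}$, and
\[
\norm{[w]}_{L^q}\le N\norm u_{L^{p,q}(Q_1^+)},\qquad\norm v_{\cE(Q^+_{1/16})}\le Ne^{NG^2}G^\beta M^{1-\beta}.
\]
\end{lem}

\begin{proof}
The first bound is \eqref{decest}. Let $V=[b]$ and $U=[w]$. Then
\[
\norm a_{L^{p,q}(Q_1^+)}+\norm v_{L^{p,q}(Q^+_{1/8})}+\norm U_{L^2}+\norm V_{L^2}\le NG .
\]
By (F3), $w$ is bounded in $Q^+_{1/4}$, and $w\in W^{2,1}_{l,3/2}$ and $\nb\pi_w\in L^{l,3/2}$ there for all $l<\infty$. In particular $\nb w\in L^2(Q^+_{1/4})$. Let $\zeta$ be a cutoff that equals $1$ on $Q_{1/16}$ and vanishes near the parabolic boundary of $Q_{1/8}$. Then $W:=\norm{\zeta v}_\cE$ is finite.

The regularity of $w$ allows us to test the equation for $u$ with $w\zeta^2$, and the equation for $w$ with $u\zeta^2$ and $w\zeta^2$. Combining these identities with \eqref{lei} and using $|v|^2=|u|^2-2u\cdot w+|w|^2$, we get
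\begin{multline}\label{leiv}
\int|\zeta v(t)|^2+2\int^t\!\!\!\int\zeta^2|\nb v|^2\\
\le\int^t\!\!\!\int\Big(|v|^2(\pr_t+\Delta)\zeta^2+(|v|^2u+2\pi_vv)\cdot\nb\zeta^2+2\big(f-(u\cdot\nb)w\big)\cdot v\,\zeta^2\Big).
\end{multline}
Adding a function of time to $\pi_v$ does not change the right side. Call a quantity \emph{sublinear} if it is at most $N(1+G)G^\vartheta(M+W)^{2-\vartheta}$ for some $\vartheta=\vartheta(p,q)>0$. Since $G\le M$, we may always decrease $\vartheta$.

\emph{Lower order and cubic terms.} By \eqref{range}, the point $(1/(2p'),1/(2q'))$ is admissible. Lemma \ref{interp} with $\tau=0$ shows that $\norm a^2_{L^{2p',2q'}}\le NG^{2\vartheta}M^{2-2\vartheta}$ for some $\vartheta>0$. Since $|u|,|v|\le|a|+V+U$ in $Q^+_{1/8}$, the integral of $|v|^2$ over $Q^+_{1/8}$ is sublinear.

Write $u\otimes u=F_1+F_2$, where $F_1$ is the restriction to the set $\{|a|\ge V\}$. Then $|F_1|\le4|a|^2$ and $|F_2|\le4V^2$. By Lemma \ref{pres},
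\begin{multline*}
\iint\big(|u||v|+|\cR(u\otimes u)|+|\pi_f|+|f|\big)|\zeta v|\\
\le N\norm a^2_{L^{2p',2q'}}\norm{\zeta v}_{L^{p,q}}+N\big(\norm U_{L^2}^2+\norm V_{L^2}^2+\norm f_{L^2}\big)\norm{\zeta v}_{L^{2,\infty}},
\end{multline*}
which is sublinear.

\emph{The Stokes pressure.} Let $\tau=0$ if $p>2$, and $\tau=1/3$ if $p\le2$. With $P=(1/p,1/q)$, put
\[
\Big(\frac1{m_1},\frac1{s_1}\Big)=(1-\tau)P+\tau\Big(\frac16,\frac12\Big),\qquad
\frac1\kappa=\frac12+\frac1{m_1},\qquad\frac1\lambda=\frac12+\frac1{s_1}.
\]
Then $m_1>2$ and $s_1\ge2$, so $1<\kappa<2$ and $1\le\lambda<2$. The function $|a|+V$ is bounded by $NG$ in $L^{p,q}$ and by $NM$ in $L^{6,2}$. Hence \eqref{conv} and \eqref{hs} give
\[
\norm h_{L^{\kappa,\lambda}(Q_1^+)}\le N\big(G+G^{1-\tau}M^{1+\tau}\big)\le N(1+G)G^{-\tau}M^{1+\tau}.
\]
Set
\[
X=\Big(1-\frac2{3\kappa},\ \frac32-\frac1\lambda-\frac1{2\kappa}\Big).
\]
By \eqref{pS}, $\iint|\pi_S||\zeta v|\le N\norm h_{L^{\kappa,\lambda}}\norm{\zeta v}_{L^{l,s}}$ whenever $1/l<X_1$ and $1/s<X_2$. We claim that $Y=(X-\tau P)/(1-\tau)$ is admissible. If $p>2$, then
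\[
Y=\Big(\frac23-\frac2{3p},\ \frac34-\frac1q-\frac1{2p}\Big),\qquad3Y_1+2Y_2=\frac72-\Big(\frac3p+\frac2q\Big)>\frac32,
\]
with $Y_1>1/3$ and $Y_2>0$. If $3/2<p\le2$, then $q>4$ and
\[
Y=\Big(\frac{17}{18}-\frac7{6p},\ \frac56-\frac3{2q}-\frac1{2p}\Big),\qquad3Y_1+2Y_2=\frac92-\frac32\Big(\frac3p+\frac2q\Big)>\frac32,
\]
with $Y_1>1/6$ and $Y_2>1/8$. So Lemma \ref{interp} provides suitable $l,s$ and some $\vartheta>\tau$ with $\norm{\zeta v}_{L^{l,s}}\le NG^\vartheta W^{1-\vartheta}$. Thus $\iint|\pi_S||\zeta v|$ is sublinear, with exponent $\vartheta-\tau$.

\emph{The term containing $\nb w$.} By \eqref{conv} for the splitting $v+w$ and by Hardy's inequality,
\[
2\int|(u\cdot\nb)w||v|\zeta^2\,dx\le\frac12\norm{\nb(\zeta v)}^2_{L^2}+NU^2\norm{\zeta v}^2_{L^2}+NU^2\norm{\zeta v}_{L^2}.
\]
The time integral of the last term is sublinear.

Insert these bounds in \eqref{leiv} and use $|\nb(\zeta v)|^2\le2\zeta^2|\nb v|^2+2|v|^2|\nb\zeta|^2$. Since $\int U^2\le NG^2$, Gronwall's inequality gives, for some $\beta\in(0,1/2]$,
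\[
W^2\le Ne^{NG^2}G^{2\beta}(M+W)^{2-2\beta}.
\]
If $W\le M$, this is the desired bound. If $W>M$, it gives $W\le Ne^{NG^2}G$ with a larger $N$, and the bound follows because $G\le M$.
\end{proof}

Iterating Lemma \ref{step} removes the dependence on $M$. The result is our substitute for the Caccioppoli inequality.

\begin{lem}\label{cacc}
Assume \eqref{range}, and let $(u,\pi)$ be a suitable weak solution in $Q_1^+$ with $G:=\norm u_{L^{p,q}(Q_1^+)}+\norm f_{L^2(Q_1^+)}\le1$. Then
\[
\norm u_{L^{6,2}(Q^+_{1/2})}\le NG,\qquad\norm{(u\cdot\nb)u}_{L^{3/2,1}(Q^+_{1/2})}\le NG^2 .
\]
\end{lem}

\begin{proof}
We may assume $G>0$. Let $r_k=\frac12+\frac14\sum_{1\le j<k}j^{-2}<1$ for $k\ge1$. Cover $Q^+_{r_k}$ by at most $Nk^{10}$ cylinders $Q^+_{z_i,\rho_i/16}$ with $\rho_i$ comparable to $k^{-2}$ and $Q^+_{z_i,\rho_i}\subset Q^+_{r_{k+1}}$. We arrange that each $Q^+_{z_i,\rho_i}$ is either centred on $\Gamma$ or at distance at least $\rho_i$ from $\Gamma$, and that the cover carries a partition of unity $\zeta_i$ with $|\nb\zeta_i|\le Nk^2$.

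Let $u=v_i+w_i$ be the decomposition of Lemma \ref{dec} in $Q^+_{z_i,\rho_i}$, after rescaling. Define a splitting in $Q^+_{r_k}$ by
\[
a_k=\sum_i\zeta_iv_i,\qquad b_k=\sum_i\zeta_iw_i .
\]
Rescaling, passing between the boundary and interior versions of $[\,\cdot\,]$, and summing over $i$ all cost at most fixed powers of $2k$. By \eqref{decest} there is $\nu_1=\nu_1(p,q)$ such that
\[
\norm{[b_k]}_{L^q}\le(2k)^{\nu_1}G\qquad\text{for all }k .
\]

Suppose that $u=a+b$ is a splitting in $Q^+_{r_{k+1}}$ with $\norm{[b]}_{L^q}\le(2k+2)^{\nu_1}G$ and $\norm a_\cE\le nG$, where $n\ge1$. In each rescaled cylinder, Lemma \ref{step} applies with $(2k)^{\nu_2}G$ in place of $G$ and $n(2k)^{\nu_2}G$ in place of $M$, for some $\nu_2=\nu_2(p,q)$. Since $G\le1$, we obtain, for some $\nu_3=\nu_3(p,q)$,
\[
\norm{a_k}_{\cE(Q^+_{r_k})}\le\exp\big((2k)^{\nu_3}\big)\,n^{1-\beta}G .
\]
Start at a large level $k=L$ from the splitting $a=u$, $b=0$, with $n=n_0:=\max\{1,\norm u_{\cE(Q_1^+)}/G\}$, and descend to $k=1$. This gives $\norm{a_1}_\cE\le n_1G$, where
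\[
\log n_1\le\sum_{k\ge1}(1-\beta)^{k-1}(2k)^{\nu_3}+(1-\beta)^{L-1}\log n_0 .
\]
The series converges, and the last term tends to $0$ as $L\to\infty$. Hence $\norm{a_1}_\cE+\norm{[b_1]}_{L^2}\le NG$ in $Q^+_{1/2}$. The lemma follows from \eqref{hs} and \eqref{conv}.
\end{proof}

It remains to pass from one scale to all smaller scales. The $L^{4,2}$ norm of a Stokes flow need not decay under scaling. We therefore subtract one Stokes flow at the top scale and measure the remainder with a larger time exponent.

\begin{lem}\label{prop}
Assume \eqref{range}. There are $\eps_2,N>0$ such that if $(u,\pi)$ is a suitable weak solution in $Q_1^+$ and $\Lambda:=\norm u_{L^{p,q}(Q_1^+)}+\norm f_{L^2(Q_1^+)}\le\eps_2$, then
\[
G_{4,2}(0,r)\le N\Lambda\qquad\text{for }0<r\le1/2 .
\]
\end{lem}

\begin{proof}
Let $h=f-(u\cdot\nb)u$. Use Lemma \ref{cacc}, and then Lemma \ref{dec} in $Q^+_{1/2}$ with $(m,s)=(6,2)$. In $Q^+_{1/16}$ we get $u=y+w$, where $y$ solves the Stokes system with force $h$, vanishes on $\Gamma$, and
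\[
\norm w_{L^{\infty,2}(Q^+_{1/16})}+\norm y_{L^{3/2,\infty}(Q^+_{1/16})}\le N\Lambda .
\]
The norm of $w$ here is scale invariant. So is
\[
\Xi(r)=G_{4,2}(0,r)+r^{-3/2}\norm y_{L^{3/2,4}(Q_r^+)},
\]
and $\Xi(1/16)\le N\Lambda$.

Fix $r\le1/16$, write $\Xi=\Xi(r)$, and suppose that $\Xi+\Lambda\le1$. Rescale $Q_r^+$ to $Q_1^+$. The rescaled force has $L^2$ norm at most $\Lambda$. Lemma \ref{cacc} with exponents $(4,2)$ gives
\[
\norm u_{L^{6,2}(Q^+_{1/2})}\le N(\Xi+\Lambda),\qquad\norm h_{L^{3/2,1}(Q^+_{1/2})}\le N(\Xi^2+\Lambda).
\]
Apply Lemma \ref{dec} to $y$ in $Q^+_{1/2}$ with $(m,s)=(3/2,4)$. Then $y=v_1+w_1$ in $Q^+_{1/16}$, with
\[
\norm{w_1}_{L^{\infty,4}}\le N\Xi,\qquad\norm{v_1}_{L^{3/2,\infty}}\le N(\Xi^2+\Lambda).
\]
Since $v_1=u-w-w_1$, we also have $\norm{v_1}_{L^{6,2}}\le N(\Xi+\Lambda)$. By interpolation,
\[
\norm{v_1}_{L^{4,2}}\le N(\Xi^2+\Lambda)^{1/6}(\Xi+\Lambda)^{5/6}.
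\]
For $\theta\le1/16$, H\"older's inequality applied to $w_1$ and $w$ now gives
\[
\Xi(\theta r)\le N\theta^{1/2}\Xi+N\Lambda+N\theta^{-3/2}\Big(\Xi^2+\Lambda+(\Xi^2+\Lambda)^{1/6}(\Xi+\Lambda)^{5/6}\Big).
\]
Fix $\theta$ with $N\theta^{1/2}\le1/8$. By Young's inequality,
\[
\Xi(\theta r)\le\tfrac14\Xi(r)+N\Xi(r)^2+N\Lambda .
\]
If $\eps_2$ is small, induction yields $\Xi(\theta^j/16)\le N\Lambda$ for all $j\ge0$. The remaining radii follow by comparison with these and from Lemma \ref{cacc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}(ii)]
Rescale so that $r=1$, and let $z'=(x,t)$ lie in the closure of $Q^+_{z,1/2}$. If $x_3\ge1/16$, then \eqref{est} follows from the interior version of Lemma \ref{prop} in $Q^+_{z',1/16}$.

Suppose that $x_3<1/16$, and let $\hat z=(x',0,t)$. Then $Q^+_{\hat z,3/8}\subset Q^+_{z,1}$, and Lemma \ref{prop} gives $G_{4,2}(\hat z,\rho)\le N\Lambda$ for $\rho\le3/16$. For $x_3/2\le\rho\le1/16$ we have $Q^+_{z',\rho}\subset Q^+_{\hat z,3\rho}$, so $G_{4,2}(z',\rho)\le N\Lambda$. For $\rho<x_3/2$ we apply the interior version of Lemma \ref{prop} in $Q^+_{z',x_3}$ with exponents $(4,2)$. This proves \eqref{est} for small $\eps_1$.

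After decreasing $\eps_1$, part (i) with exponents $(4,2)$ shows that $z'$ is regular if $z'\in\Gamma$. If $z'$ is an interior point, we use the interior criterion \cite[Theorem 1.1]{GKT07}. It states that $u$ is bounded near $z'$ when the upper limit of $G_{4,2}(z',\rho)$ is below a constant depending on $\gamma$. Then $G_{3,3}(z',\rho)\to0$, and the interior version of the theorem in \cite{GKT06} gives H\"older continuity.
\end{proof}

\begin{cor}\label{cor}
There is $\eps_3=\eps_3(\gamma)>0$ such that if $z\in\Gamma$, $(u,\pi)$ is a suitable weak solution in $Q^+_{z,r}$ with $f\in M_{2,\gamma}$, and
\[
\frac1r\int_{Q^+_{z,r}}|\nb u|^2+r\int_{Q^+_{z,r}}|f|^2\le\eps_3,
\]
then every point of the closure of $Q^+_{z,r/2}$ is regular.
\end{cor}

\begin{proof}
Since $u$ vanishes on $\Gamma$, the Sobolev--Poincar\'e inequality gives $G_{6,2}(z,r)\le N\eps_3^{1/2}$. Apply Theorem \ref{TH1}(ii) with $(p,q)=(6,2)$.
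\end{proof}

\section{Partial regularity}

Corollary \ref{cor} gives a lower bound for the dissipation near a singular point at every small radius. We can therefore count singular points with cylinders of equal size.

\begin{proof}[Proof of Theorem \ref{TH2}]
Let $r\le1/2$ be so small that $r\norm f^2_{L^2(Q_1^+)}\le\eps_3/2$. By Corollary \ref{cor},
\[
\int_{Q^+_{z,r}}|\nb u|^2\ge\frac{\eps_3r}2\qquad\text{for every }z\in\mathcal S .
\]
Take a maximal subset $\{z_i\}$ of $\mathcal S$ whose points are at mutual distance at least $2r$. It has at least $n(2r)$ elements. The cylinders $Q^+_{z_i,r}$ are disjoint and lie in $Q_1^+\cap\{x_3<r\}$. Hence
\[
r\,n(2r)\le\frac2{\eps_3}\int_{Q_1^+\cap\{x_3<r\}}|\nb u|^2,
\]
and the right side tends to $0$ with $r$.
\end{proof}

\begin{rem}\label{boost}
Corollary \ref{cor} has no interior analogue. To see this we use the forced blow-up of \cite{OAI}, in the form given in \cite[Corollary 1.3]{LR}; it is not used elsewhere in the paper. After a translation, it provides a smooth solution in $\R^3\times(-\infty,0)$ with a force in $C_0^\infty$, finite energy and dissipation, spatial support in a fixed ball $B_R$, and a singular point at the origin. For $c\in\R^3$, the field $u(x-ct,t)+c$ is a suitable weak solution in $Q_1$ with force $f(x-ct,t)$, and it is still singular at the origin. In $Q_1$, its gradient and its force vanish for $t<-(R+1)/|c|$. Their $L^2(Q_1)$ norms therefore tend to zero as $|c|\to\infty$.
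\end{rem}

\section{Appendix}

\subsection*{Interior cylinders}

To obtain the interior versions of Lemmas \ref{dec}, \ref{pres} and \ref{step}--\ref{prop}, replace half balls by balls and $\R^3_+$ by $\R^3$, drop the boundary conditions, and replace the weight $x_3$ by $1$. Thus $[b]$ is comparable to $\sup(|b|+|\nb b|)$, and the Stokes semigroup in (F2) is the heat semigroup. Lemma \ref{interp}, the second inequality in \eqref{hs}, and \eqref{conv} remain true.

In Lemma \ref{dec}, Step 1 applies to derivatives in all directions. The bound for $[w]$ then follows from the Sobolev inequality, and Step 2 is not needed. In Lemma \ref{pres} there is no reflection and $\pi_S=0$. In Lemma \ref{step}, Hardy's inequality is replaced by $\norm a_{L^2(Q_1)}\le\norm a_{\cE(Q_1)}$ for $a$ and by Poincar\'e's inequality for $\zeta v$. The proofs of Lemmas \ref{cacc} and \ref{prop} are unchanged, except that only interior cylinders occur.

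\subsection*{Sharpness of the range}

For passive scalars with divergence-free drift, Albritton and Dong \cite{AD} showed that the line $3/p+2/q=2$ is the threshold for local bounds, by transporting a concentrated bump across the domain. In the following example a vortex ring transports itself.

\begin{prop}\label{sharp}
Let $1\le p,q\le\infty$, and suppose that $q<2$ or $3/p+2/q>2$. Then there are bounded suitable weak solutions $u_n$ in $Q_1$, with $f=0$, and radii $\rho_n\le1/32$ such that
\[
\norm{u_n}_{L^{p,q}(Q_1)}\to0,\qquad\rho_n^{-3/4}\norm{u_n}_{L^{4,2}(Q_{\rho_n})}\to\infty .
\]
\end{prop}

\begin{proof}
If $q<2$, use Serrin's solutions $u=a(t)e_1$, $\pi=-a'(t)x_1$, with $a$ smooth, small in $L^q(-1,0)$, and large in $L^2(-32^{-2},0)$. So let $q\ge2$ and $3/p+2/q>2$. Then $p<3$, and by H\"older's inequality we may assume $p>1$.

\emph{Step 1: uniform bounds.} Use cylindrical coordinates $(r,y_3)$ for $y\in\R^3$. Let $v(y,s)$ be the axisymmetric solution without swirl in $\R^3$, with viscosity $\nu\le1$, whose initial vorticity $\omega_0e_\theta\not\equiv0$ is fixed, smooth and supported in $B_1$, with $\omega_0\ge0$. It is global and smooth, and $\omega=\pr_3v_r-\pr_rv_3$ decays rapidly in space. The maximum principle for $\omega/r$, the decay of circulation and the conservation of impulse (see \cite{FeS,GaS}) give
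\[
0\le\omega/r\le N,\qquad\int\omega\,dr\,dy_3\le N,\qquad\int r^2\omega\,dr\,dy_3\le N .
\]
Here and below the constants are independent of $\nu$ and $s$. The first and third bounds imply $\norm{\nb v}_{L^2}\le N$. By the energy identity, there are $c_0,c>0$ such that $c\le\norm{v(s)}_{L^2}\le N$ for $\nu s\le c_0$. Also $v=\PP(me_3)$ with $m=\int_r^\infty\omega\,dr'$, and $\norm m_{L^1(\R^3)}\le N$ by the third bound. So $v$ is bounded in weak $L^1$, and hence in $L^l$ for each $1<l\le6$.

Choose a fixed radial mollifier $\eta$, supported in $B_1$, such that $\norm{\eta*v}_{L^2}\ge c/2$. Since $\norm{\eta*v}_{L^{3/2}}\le N$, for each $s\le c_0/\nu$ there is a point $y(s)$ with
\begin{equation}\label{conc}
|(\eta*v)(y(s),s)|\ge c_1>0 .
\end{equation}
By axial symmetry and the energy bound, $y(s)$ stays at bounded distance from the axis.

\emph{Step 2: the ring travels.} We localize the monotonicity of the axial moment of vorticity; compare \cite{CJ}. Let $\varphi(y_3)=L\tanh(y_3/L)$, and multiply
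\[
\pr_s\omega+\pr_r(v_r\omega)+\pr_3(v_3\omega)=\nu\big(\pr_r^2\omega+\pr_r(\omega/r)+\pr_3^2\omega\big)
\]
by $\varphi$. Integrate with respect to $dr\,dy_3$, using $\pr_3v_3=-\pr_rv_r-v_r/r$. This gives
\[
\frac d{ds}\int\varphi\,\omega=\int\varphi'\frac{v_r^2}r+\frac12\int_{r=0}\varphi'v_3^2-\int\varphi''v_rv_3+\nu\int\varphi''\omega-2\nu\int_{r=0}\varphi\,\frac\omega r .
\]
The same computation with $1$ in place of $\varphi$ shows that $\nu\int_0^\infty\!\int_{r=0}\omega/r\le N$. Since $|v_r|/r\le|\nb v|$, the two terms containing $\varphi''$ are at most $N/L$. Hence, for every $T>0$,
\[
\int_0^T\!\!\int_{|y_3|<L}\frac{v_r^2}r\,dr\,dy_3\,ds\le N(L+T/L).
\]
Let $L\ge K$ with $K$ large, and take $T=KL$ and $\nu=c_0/T$. Then there is $s_1\in(T/2,T)$ with
\[
\int_{|y_3|<L}\frac{v_r^2(s_1)}r\,dr\,dy_3\le\frac NK .
\]

We claim that $\bar y=y(s_1)$ satisfies $|\bar y_3|\ge L/2$ if $K$ is large enough, for all $L\ge K$. Otherwise, along a sequence with $K\to\infty$, the translates $v(\cdot+\bar y_3e_3,s_1)$ converge weakly in $H^1$ to a solenoidal field with zero radial and angular components. This field does not depend on $y_3$ and belongs to $L^2$, so it vanishes. That contradicts \eqref{conc}.

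Fix such a $K$. Since $\norm{\pr_sv}_{H^{-1}}\le N$, \eqref{conc} gives $\norm{v(s)}_{L^4(\{|y-\bar y|<1\})}\ge c_2$ for $s_1-c_2<s<s_1$, with a constant $0<c_2\le1$.

\emph{Step 3: rescaling.} Let $\ell=4/L$, so that $\nu$ is a fixed multiple of $\ell$. The field
\[
u(x,t)=\frac1{\nu\ell}\,v\Big(\bar y+\frac x\ell,\ s_1+\frac t{\nu\ell^2}\Big)
\]
solves the equations with unit viscosity for $t\ge t_*:=-\nu\ell^2s_1$, and $|t_*|\le c_0\ell^2$. For large $L$, the ball $|y-\bar y|\le L/4$ does not meet the support of $\omega_0$. So $u(t_*)=\nb H$ in $B_1$ with $H$ harmonic. For $t<t_*$ set
\[
u=a(t)\nb H,\qquad\pi=-a'(t)H-\tfrac12a(t)^2|\nb H|^2,
\]
where $a$ is smooth and increases from $0$ at $t=t_*-\ell^2$ to $1$ at $t=t_*$, and $a=0$ at earlier times. The resulting velocity is smooth in $x$ and Lipschitz in $t$, so it is a suitable weak solution in $Q_1$. It vanishes outside a time interval of length $N\ell^2$. By Steps 1 and 2,
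\[
\norm u_{L^{p,q}(Q_1)}\le N\ell^{\frac3p+\frac2q-2},\qquad
\ell^{-3/4}\norm u_{L^{4,2}(Q_\ell)}\ge c_2(\nu\ell)^{-1}(c_2\nu\ell^2)^{1/2}=c_2^{3/2}\nu^{-1/2}.
\]
Letting $L\to\infty$ proves the proposition.
\end{proof}

\end{document}
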